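\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\O{\mathcal O}
\def\cN{\mathcal N}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\Id{\mathbf 1}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Optimal global splitting for NLS]
{Optimal uniform in time error estimates for the splitting method in NLS with finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation on $\R^d$, in any dimension, for every power from the mass-critical one to the energy-critical one. For initial data in $H^1$, we determine the exact order of the $L^2$ error of the Lie-Trotter splitting, uniformly in time. Neither a weight on the data nor a frequency filter in the scheme is needed. The order is one in dimensions one and two, and is larger than one half for all energy-subcritical powers. Stability follows from a Strichartz estimate for the unfiltered discrete group in a sum of Lebesgue spaces, and the gain in order follows from bilinear smoothing. Explicit examples give matching lower bounds.
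\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We study the accuracy, for all positive times at once, of the Lie-Trotter splitting for the defocusing equation
\begin{equation}\label{eq:NLS}
 i\p_tu+\frac12\Delta u=F(u):=|u|^{2\si}u,\qquad u_{\mid t=0}=\phi\in H^1(\R^d).
\end{equation}
The dimension $d\ge1$ is arbitrary, and we assume throughout that
\begin{equation}\label{eq:sigma}
 \si\ge\frac2d,\qquad \kappa:=(d-2)\si\le2.
\end{equation}
We call \emph{critical} the energy-critical case $\kappa=2$, and \emph{subcritical} the case $\kappa<2$. Under \eqref{eq:sigma} the solution is global, and it scatters: $S(-t)u(t)\to u_+$ in $H^1$ as $t\to+\infty$, where $S(t)=e^{i\frac t2\Delta}$.

Let $\cN(t)z=ze^{-it|z|^{2\si}}$ be the flow of $i\p_tu=F(u)$. For a time step $\tau\in(0,1)$, the Lie-Trotter approximation and its filtered version are
\[
 Z(n\tau)=\big(S(\tau)\cN(\tau)\big)^n\phi,\qquad
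 Z_\tau(n\tau)=\big(S(\tau)\Pi_\tau\cN(\tau)\big)^n\Pi_\tau\phi .
\]
Here $\Pi_\tau$ is the Fourier multiplier with symbol $\chi(\tau^{1/2}\xi)$, where $\chi:\R^d\to[0,1]$ is measurable, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|>2$.

On bounded time intervals, the classical error estimates \cite{BBD,Lu08,ESS} give first order convergence in $L^2$ for data in $H^2$. The sampled group $S(n\tau)$ does not satisfy the usual Strichartz estimates, and for this reason Ignat \cite{Ignat}, following \cite{IZ}, replaced $Z$ by $Z_\tau$. Choi and Koh \cite{CK} then obtained the order $1/2$ for $Z_\tau$ with $H^1$ data in the subcritical case. See \cite{CKK} for $L^2$ data and \cite{Ca} for equations with a potential. The convergence of $Z$ itself for rough data is described as open in \cite{CKK}. Orders above $1/2$ for $H^1$ data have been reached by changing the scheme. For the cubic equation on $\R^d$, the Fourier integrator of \cite{ORS} has order $5/6$, $3/4$, $2/3$ for $d=1,2,3$; for the torus, see \cite{CLWY} and the references there. A scaling-critical problem, the quintic wave equation on $\R^3$, was treated with a filter in \cite{RS}.

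The first estimate valid for all times is due to Carles and Su \cite{CS}. They proved
\begin{equation}\label{eq:CS}
 \sup_{n\ge0}\|Z_\tau(n\tau)-u(n\tau)\|_{L^2}\le C\tau^{1/2}
\end{equation}
in the subcritical case, assuming $d\le5$, $\si>1/2$ and $x\phi\in L^2$. Their proof rests on the vector field $x+it\nabla$, and they left open whether the weight can be dropped. Uniform estimates for linear equations with a decaying potential were obtained recently by Bal \cite{Bal}.

We remove these restrictions, we remove the filter, and we find the optimal rate. Set
\begin{equation}\label{eq:alpha}
 \alpha=\min\Big\{1,\frac{1+\si}2,\frac1{\kappa_+}\Big\},\qquad
 \eps(\tau)=\begin{cases}\tau\log(e/\tau)&\text{if }(d,\si)=(3,1),\\ \tau^\alpha&\text{otherwise,}\end{cases}
\end{equation}
with $1/0=\infty$. Thus $\alpha=1$ if $d\le2$, $\alpha>1/2$ in the subcritical case, and $\alpha=1/2$ in the critical case.

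\begin{theorem}\label{theo:main}
Let $d\ge1$, let $\si$ satisfy \eqref{eq:sigma}, and let $\phi\in H^1$. There exists $C$ such that for all $\tau\in(0,1)$,
\begin{equation}\label{eq:main}
 \sup_{n\ge0}\|Z(n\tau)-u(n\tau)\|_{L^2}\le C\eps(\tau).
\end{equation}
For $\tau$ small enough the numerical solution scatters: $S(-n\tau)Z(n\tau)$ has a limit $u_+^\tau$ in $L^2$ as $n\to\infty$, and $\|u_+^\tau-u_+\|_{L^2}\le C\eps(\tau)$.

In the subcritical case, $C$ depends only on $d$, $\si$ and an upper bound for $\|\phi\|_{H^1}$. In the critical case, the same is true when $\|\phi\|_{H^1}$ is small. For general critical data $C$ depends on $\phi$, and the left hand side of \eqref{eq:main} is $o(\tau^{1/2})$.
\end{theorem}

The rate is optimal for every $d$ and $\si$, including the logarithm, already on the time interval $[0,1]$.

\begin{theorem}\label{theo:lower}
Let $d\ge1$ and let $\si$ satisfy \eqref{eq:sigma}. There exist $c>0$ and Schwartz functions $\phi_\tau$, bounded in $H^1$, such that for all small $\tau$, the exact and numerical solutions with datum $\phi_\tau$ satisfy
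\[
 \max_{0\le n\tau\le1}\|Z(n\tau)-u(n\tau)\|_{L^2}\ge c\,\eps(\tau).
\]
In the critical case, $\sup_\tau\|\phi_\tau\|_{H^1}$ can be taken as small as we wish.
\end{theorem}

The same proof extends \eqref{eq:CS} to the whole energy space and to the whole range \eqref{eq:sigma}.

\begin{theorem}\label{theo:filter}
Theorem~\ref{theo:main} remains true with $Z$ replaced by $Z_\tau$ and $\eps(\tau)$ replaced by $\tau^{1/2}$.
\end{theorem}

\begin{remark}
On bounded sets of $H^1$, the error $\|\Pi_\tau\phi-\phi\|_{L^2}$ is already of order $\tau^{1/2}$. So the filter is unnecessary, and it lowers the order in every subcritical case. For the cubic equation with $d=2,3$, the plain scheme $Z$ has a better rate than the one proved in \cite{ORS}. To our knowledge, \eqref{eq:main} is new on bounded time intervals as well.
\end{remark}

\begin{remark}
The sign of the nonlinearity is used only through Theorem~\ref{theo:global}. Theorems~\ref{theo:main} and~\ref{theo:filter} therefore hold for every global $H^1$ solution of the focusing equation which belongs to $L^{(d+2)\si}(\R_+\times\R^d)$, with constants depending also on this norm.
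\end{remark}

Two observations drive the proof. First, the $TT^*$ argument for $S(n\tau)$ fails only through its diagonal term. That term is absent from the retarded Duhamel sum, and elsewhere it costs an $\ell^2L^2$ remainder. The scheme tolerates this remainder because $|\cN(\tau)z-z|\le2|z|$. Second, the main error term contains $|u|^{2\si-2}u^2\Delta\bar u$. On $\R^d$ a wave of high frequency quickly crosses the region where $u$ is large, and this recovers all or part of the missing derivative.

\subsection*{Organization of the paper}
Sections~\ref{sec:exact} and~\ref{sec:numerical} contain estimates in continuous and in discrete time, respectively. In Section~\ref{sec:CV}, Theorems~\ref{theo:main} and~\ref{theo:filter} are deduced from a stability result and a quadrature estimate. These are proved in Sections~\ref{sec:stab} and~\ref{sec:more}. Theorem~\ref{theo:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists what remains open.

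\subsection*{General notations}
\begin{itemize}
\item We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$, $\si$, the exponents involved and an upper bound $R$ for $\|\phi\|_{H^1}$.
\item We set
\[
 p=\frac{2(d+2)}d,\quad\rho=\frac{d+2}2,\quad m=2\si\rho,\quad s_c=\frac d2-\frac1\si,\quad\gamma=2-\frac1\alpha .
\]
Then $m\ge p$, $\frac1{p'}=\frac1\rho+\frac1p$, $2\si(1-s_c)=2-\kappa$, and
\begin{equation}\label{eq:gamma}
 0\le\gamma\le\min(1,2-\kappa),\qquad\gamma<2\si .
\end{equation}
We have $\gamma=1$ exactly when $d\le2$ or $(d,\si)=(3,1)$.
\item Time runs over $\R_+$. We use the measures
\[
 \mu=\tau\sum_{n\ge0}\delta_{n\tau}+dt,\qquad\nu=\tau\sum_{n\ge0}\delta_{n\tau}-dt .
\]
The norms $L^q_tL^r$, $L^q_\mu L^r$ and $\ell^qL^r$ refer to $dt$, $\mu$ and $\tau\sum\delta_{n\tau}$, respectively, and $L^q_{t,x}=L^q_tL^q$.
\item We fix a smooth radial $\varphi:\R^d\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The letters $K,M,N$ denote dyadic integers. The multiplier $P_{\le N}$ has symbol $\varphi(\xi/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. A function \emph{has frequency at most} $\lambda$ if its spatial Fourier transform is supported in $\{|\xi|\le\lambda\}$.
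\item We write $\la f,g\ra=\int f\bar g\,dx$, $\la x\ra=(1+|x|^2)^{1/2}$, $D_hf=f(\cdot+h)-f$, and $F'(z)w=F_z(z)w+F_{\bar z}(z)\bar w$.
\end{itemize}

\section{Preliminary estimates: the exact solution}\label{sec:exact}

\subsection{Generalities}
For $1\le q<\infty$, let $V^q$ be the space of right-continuous functions $y:\R_+\to L^2$ for which
\[
 \|y\|_{V^q}=\sup_t\|y(t)\|_{L^2}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|S(-t_j)y(t_j)-S(-t_{j-1})y(t_{j-1})\|_{L^2}^q\Big)^{1/q}
\]
is finite. For such $y$, $S(-t)y(t)$ converges as $t\to\infty$. We set
\[
 \|y\|_{\cH}=\|y\|_{V^2}+\|\nabla y\|_{V^2}.
\]
A sequence $(y_n)$ is identified with the function equal to $S(t-n\tau)y_n$ on $[n\tau,(n+1)\tau)$. Replacing a function by the sequence of its values at the times $n\tau$ does not increase these norms.

An \emph{$r$-atom} is a finite sum $\sum_j\Id_{[t_{j-1},t_j)}(t)S(t)\psi_j$ with $t_0<\dots<t_J\le\infty$ and $\sum_j\|\psi_j\|_{L^2}^r\le1$. We use the following embedding of Koch and Tataru \cite{KT05}; see \cite[Section~2]{HHK}.

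\begin{lemma}\label{lem:atoms}
Let $1\le q<r<\infty$. Every $y\in V^q$ is a sum $\sum_kc_ka_k$ of multiples of $r$-atoms, with $\sum_k|c_k|\lesssim\|y\|_{V^q}$.
\end{lemma}

Suppose that $T(t)$ are linear maps into a Banach space $X$, and that the $L^r$ norm in time (for some measure) of $\|T(t)S(t)\psi\|_X$ is at most $A\|\psi\|_{L^2}$. Then the same norm of $\|T(t)y(t)\|_X$ is at most $A$ if $y$ is an $r$-atom, and at most $CA\|y\|_{V^q}$ if $q<r$. We call this argument \emph{transfer}. For instance, the Strichartz estimate gives $\|y\|_{L^p_{t,x}}\lesssim\|y\|_{V^2}$.

We also recall a consequence of the Littlewood-Paley and Minkowski inequalities:
\begin{equation}\label{eq:LP}
 \sum_N\|P_Nf\|_{L^b_{t,x}}^2\lesssim\|f\|_{L^b_{t,x}}^2,\qquad1<b\le2 .
\end{equation}

\subsection{Global solutions}

\begin{theorem}\label{theo:global}
Assume \eqref{eq:sigma} and $\|\phi\|_{H^1}\le R$. Then \eqref{eq:NLS} has a unique solution $u\in C(\R;H^1)\cap L^m(\R\times\R^d)$, and $\|u\|_{L^m(\R\times\R^d)}\le C(d,\si,R)$.
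\end{theorem}

This is proved in \cite{Do1,Do2,Do3} for $\si=2/d$, in \cite{CKSTT,RV,Vi} for $\kappa=2$, and in \cite{GV,Na} between these two powers (see also \cite{TVZ}). H\"older's inequality gives $\||u|^{2\si}f\|_{L^{p'}_{t,x}}\le\|u\|_{L^m_{t,x}}^{2\si}\|f\|_{L^p_{t,x}}$. Using the Strichartz estimates on finitely many intervals where the $L^m$ norm of $u$ is small, we get
\begin{equation}\label{eq:apriori}
 \|Au\|_{L^\infty_tL^2\cap L^p_{t,x}}+\|AF(u)\|_{L^{p'}_{t,x}}\lesssim\|A\phi\|_{L^2},\qquad A\in\{\Id,\nabla\}.
\end{equation}
Let $\theta=\min(1,2\si)$, let $\check\varphi$ be the convolution kernel of $P_{\le1}$, and define $\mathsf u_N=N\|P_Nu\|_{V^{p'}}$ and
\[
 \omega(K)=K\|u-P_{\le K}u\|_{V^2}+\int_{\R^d}|h||\check\varphi(h)|\,\|D_{h/K}u\|_{\cH}^\theta\,dh .
\]

\begin{lemma}\label{lem:u}
We have $\|u\|_{\cH}^2+\sum_N\mathsf u_N^2\lesssim\|\phi\|_{H^1}^2$ and $\omega(K)\lesssim\|\phi\|_{H^1}^\theta$. Moreover, $\omega(K)\to0$ as $K\to\infty$.
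\end{lemma}
\begin{proof}
If $i\p_ty+\frac12\Delta y=f$, the dual Strichartz estimate on each interval of a subdivision yields
\begin{equation}\label{eq:Vp}
 \|y\|_{V^2}\le\|y\|_{V^{p'}}\lesssim\|y(0)\|_{L^2}+\|f\|_{L^{p'}_{t,x}} .
\end{equation}
We apply this to $u$, to $\nabla u$, and to their images under $P_N$, $\Id-P_{\le K/2}$ and $D_h$. Note that $K\|u-P_{\le K}u\|_{V^2}\le\|(\Id-P_{\le K/2})\nabla u\|_{V^2}$. The bounds follow from \eqref{eq:LP} and \eqref{eq:apriori}. The limit follows by dominated convergence, since $\Id-P_{\le K/2}$ and $D_{h/K}$ tend to zero strongly on $L^2$ and on $L^{p'}_{t,x}$.
\end{proof}

\section{Preliminary estimates: the numerical solution}\label{sec:numerical}

\subsection{Linear estimates}
We begin with Strichartz estimates with a loss above the frequency $\tau^{-1/2}$, of the type used in \cite{ORS}.

\begin{lemma}\label{lem:sampled}
Let $p\le q<\infty$ and $p\le r\le\infty$, and let $y$ have frequency at most $2N$. Then
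\begin{align}
 \|y\|_{L^q_\mu L^r}&\lesssim(1+\tau N^2)^{\frac1q}N^{\frac d2-\frac dr-\frac2q}\|y\|_{V^2},\label{eq:samp1}\\
 \|y\|_{L^q_\mu L^q}&\lesssim\Big(N^{(\frac d2-1-\frac{d+2}q)_+}+\tau^{\frac1q}N^{(\frac d2-1-\frac dq)_+}\Big)\|y\|_{\cH}.\label{eq:samp2}
\end{align}
With $dt$ in place of $\mu$, both estimates hold with $\tau$ replaced by $0$.
\end{lemma}
\begin{proof}
By transfer, we may assume $y=S(t)\psi$. For $dt$, \eqref{eq:samp1} follows from the Strichartz and Bernstein inequalities. For $|s|\le N^{-2}$ the kernel of $S(s)P_{\le2N}$ is bounded in $L^1$. Hence $\|y(n\tau)\|_{L^r}\lesssim\|y(n\tau+s)\|_{L^r}$ for such $s$, and
\[
 \tau\|y(n\tau)\|_{L^r}^q\lesssim(1+\tau N^2)\int_{n\tau}^{(n+1)\tau}\|y(t)\|_{L^r}^q\,dt .
\]
This gives \eqref{eq:samp1}. For \eqref{eq:samp2}, use $\|y\|_{L^q_\mu L^q}^2\lesssim\sum_M\|P_My\|_{L^q_\mu L^q}^2$ and apply \eqref{eq:samp1} to each term.
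\end{proof}

In the next two lemmas the time step is $\tau=1$, and $\|\cdot\|_q$ is the norm of $L^q(\N\times\R^d)$. The first one involves no frequency localization.

\begin{lemma}\label{lem:unfiltered}
We have
\begin{align}
 \Big\|\sum_{k<n}S(n-k)h_k\Big\|_p&\lesssim\|h\|_{p'},\label{eq:ret}\\
 \Big\|\sum_kS(-k)h_k\Big\|_{L^2}&\lesssim\|h\|_{p'}+\|h\|_2 .\label{eq:dual}
\end{align}
Every $\psi\in L^2$ admits a decomposition
\begin{equation}\label{eq:hom}
 S(n)\psi=a_n+b_n,\qquad\|a\|_p+\|b\|_2\lesssim\|\psi\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
For $n\ne k$ we have $\|S(n-k)\|_{L^{p'}\to L^p}\lesssim|n-k|^{-2/p}$. The discrete Hardy-Littlewood-Sobolev inequality gives \eqref{eq:ret}. The square of the left hand side of \eqref{eq:dual} equals
\[
 \|h\|_2^2+2\operatorname{Re}\sum_n\Big\la\sum_{k<n}S(n-k)h_k,h_n\Big\ra,
\]
so \eqref{eq:dual} follows from \eqref{eq:ret}. Finally \eqref{eq:hom} is the dual of \eqref{eq:dual}, since the dual space of $L^{p'}\cap L^2$ is $L^p+L^2$.
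\end{proof}

In general $\Pi_\tau$ is not a projection, so all its powers occur in the Duhamel formula for $Z_\tau$. The next lemma deals with them.

\begin{lemma}\label{lem:filtered}
If $e_{n+1}=S(1)\Pi_1(e_n+h_n)$ for $n\ge0$, and $e_0$ has frequency at most $2$, then $\|e\|_p+\|e\|_{V^2}\lesssim\|e_0\|_{L^2}+\|h\|_{p'}$.
\end{lemma}
\begin{proof}
Let $x_n=e_0+\sum_{k<n}S(-k)P_{\le2}h_k$. By the dual of \eqref{eq:samp1}, the $V^{p'}$ norm of $(S(n)x_n)$ is $\O(\|e_0\|_{L^2}+\|h\|_{p'})$. The sequence $z_n=S(-n)e_n$ solves $z_{n+1}=\Pi_1(z_n+x_{n+1}-x_n)$, $z_0=x_0$. Set $x_n'=\hat x_n-\hat x_0$ for $n\ge0$ and $x_n'=0$ for $n<0$. Summation by parts gives
\[
 \hat z_n=\chi^n\hat x_0+\chi x_n'-\chi(1-\chi)\sum_{j\ge0}\chi^jx'_{n-1-j}.
\]
Fix $\xi$. The sequence $\chi(\xi)^n$ is monotone, and $(1-\chi)\sum_j\chi^j\le1$. Thus the supremum and the $2$-variation of $n\mapsto\hat z_n(\xi)$ are controlled by those of $n\mapsto\hat x_n(\xi)$, uniformly in $\xi$.

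If $(S(n)x_n)$ comes from a $2$-atom with steps $\psi_j$, the latter quantities are $\O\big((\sum_j|\hat\psi_j(\xi)|^2)^{1/2}\big)$. Squaring and integrating in $\xi$, we get $\|(S(n)z_n)\|_{V^2}\lesssim1$. The map $x\mapsto z$ is linear, so Lemma~\ref{lem:atoms} gives the bound on $\|e\|_{V^2}$ in general. The bound on $\|e\|_p$ then follows from \eqref{eq:samp1}.
\end{proof}

\subsection{Nonlinear estimates}
We return to $\tau\in(0,1)$, and set $G(z)=(\cN(\tau)z-z)/\tau$. We have $|G(z)|\le\min(2/\tau,|z|^{2\si})|z|$ and $|DG(z)|\lesssim|z|^{2\si}$. Using the second bound when $|e|\le|y|$ and the first one when $|e|>|y|$, we find
\begin{equation}\label{eq:G1}
 |G(y+e)-G(y)|\lesssim\big(|y|^{2\si}+\min(\tau^{-1},|e|^{2\si})\big)|e|,\qquad y,e\in\C .
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:G2}
 |G(y)+iF(y)|\lesssim|y|^{2\si+1}\min(1,\tau|y|^{2\si}).
\end{equation}
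Since $\alpha\le1$ and $\kappa\alpha\le1$, the Sobolev embedding yields
\begin{equation}\label{eq:G3}
 \big\|\min(1,\tau|y|^{2\si})y\big\|_{L^2}\le\tau^\alpha\big\||y|^{1+2\si\alpha}\big\|_{L^2}\lesssim\tau^\alpha\|y\|_{H^1}^{1+2\si\alpha}.
\end{equation}
Source terms and potentials will be measured by
\[
 \|f\|_*=\|f\|_{\ell^{p'}L^{p'}}+\tau^{1/2}\|f\|_{\ell^2L^2},\qquad
 [W]=\|W\|_{\ell^\rho L^\rho}+\tau^{1-\frac1\rho}\|W\|_{\ell^\rho L^\infty}.
\]

\begin{lemma}\label{lem:potential}
For all $W$ and $y$,
\begin{equation}\label{eq:pot}
 \|Wy\|_*\lesssim[W]\,\|y\|_{V^2}.
\end{equation}
If $\tau K^{2-\gamma}\le1$ and $y$ has frequency at most $2K$, then
\begin{align}
 [\,|y|^{2\si}]+\tau\|y\|_{L^\infty_{t,x}}^{2\si}&\lesssim\|y\|_{\cH}^{2\si},\label{eq:pot2}\\
 \big\||y|^{4\si+1}\big\|_{L^{p'}_{t,x}}+\big\||y|^{4\si+1}\big\|_*&\lesssim K^{1-\gamma}\|y\|_{\cH}^{4\si+1}.\label{eq:source}
\end{align}
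\end{lemma}
\begin{proof}
The substitutions $W\mapsto\tau W(\tau^{1/2}x)$, $y\mapsto\tau^{d/4}y(\tau^{1/2}x)$ reduce \eqref{eq:pot} to the case $\tau=1$. By \eqref{eq:hom} and transfer, $\|y\|_{\ell^p(L^p+L^2)}\lesssim\|y\|_{V^2}$. Since $\frac1{p'}-\frac12=\frac12-\frac1p=\frac1{2\rho}$, we have
\[
 \|W_ny_n\|_{L^{p'}\cap L^2}\lesssim\|W_n\|_{L^\rho\cap L^\infty}\|y_n\|_{L^p+L^2}.
\]
H\"older's inequality in $n$ and the inclusion $\ell^{p'}\subset\ell^2$ give \eqref{eq:pot}.

Now let $\|y\|_{\cH}=1$. We have $\frac d2-1-\frac{d+2}m=s_c-1\le0$, and
\[
 m\Big(\frac d2-1\Big)-d=\kappa+\frac d2(\kappa-2)\le2-\gamma .
\]
So \eqref{eq:samp2} gives $\|y\|_{\ell^mL^m}\lesssim1$. Next, $\frac d2-1=\frac\kappa{2\si}\le\frac{2-\gamma}{2\si}$. Hence \eqref{eq:samp1} and Bernstein's inequality give
\[
 \tau^{\frac1{2\si}-\frac1m}\|P_Ny\|_{\ell^mL^\infty}+\tau^{\frac1{2\si}}\|P_Ny\|_{L^\infty_{t,x}}
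 \lesssim(\tau N^{2-\gamma})^{\frac1{2\si}-\frac1m}+(\tau N^{2-\gamma})^{\frac1{2\si}} .
\]
Both exponents are positive, and summing over $N\le2K$ proves \eqref{eq:pot2}.

Finally we use \eqref{eq:samp2} with $q=(4\si+1)p'$ and with $q=2(4\si+1)$. The left hand side of \eqref{eq:source} is then controlled by the four terms $\tau^jK^{(2\kappa-3+2j)_+}$, $j\in\{0,\frac1{p'},\frac12,1\}$. Since $\tau\le K^{\gamma-2}$ and $\kappa\le2-\gamma$, each of them is at most $\max(1,K^{2\kappa-3+j\gamma})\le K^{1-\gamma}$.
\end{proof}

\section{$L^2$ convergence}\label{sec:CV}

We first state the two main ingredients. Below, $\Pi$ is either $\Id$ or $\Pi_\tau$.

\begin{proposition}[Stability]\label{prop:stab}
For every $A>0$ there exist $\delta_0,C>0$, depending only on $A$, $d$ and $\si$, with the following property. Let $Z_n,y_n\in L^2$ satisfy
\[
 Z_{n+1}=S(\tau)\Pi\cN(\tau)Z_n,\qquad y_{n+1}=S(\tau)\Pi\big(\cN(\tau)y_n+\tau f_n\big).
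\]
If $\Pi=\Pi_\tau$, assume that $Z_0$ and $y_0$ have frequency at most $2\tau^{-1/2}$. Suppose that
\[
 [\,|y|^{2\si}]\le A,\qquad\delta:=\|Z_0-y_0\|_{L^2}+\|f\|_*\le\delta_0\tau^{s_c/2}.
\]
Then $\sup_n\|Z_n-y_n\|_{L^2}\le C\delta$, and $S(-n\tau)(Z_n-y_n)$ converges in $L^2$.
\end{proposition}

We compare the scheme with a truncation of $u$. As in \cite{ORS,CKK}, the truncation frequency is not tied to $\tau^{-1/2}$; here it appears in the proof only. Let $\tau$ be small, let $1\le K\le1/\eps(\tau)$, and set
\[
 v=P_{\le K}u,\qquad Q=\begin{cases}\eps(\tau)&\text{if }\kappa<2,\\ \tau K&\text{if }\kappa=2,\end{cases}\qquad\eta=Q+\frac{\omega(K)}K .
\]
Since $2-\gamma=1/\alpha$ and $K\le\tau^{-\alpha}$, we have
\begin{equation}\label{eq:K}
 \tau K^{2-\gamma}\le1,\qquad\tau K^{1-\gamma}\le Q,\qquad K\eta\lesssim1 .
\end{equation}
H\"older's inequality also gives
\begin{equation}\label{eq:trunc}
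 \|F(u)-F(v)\|_{L^{p'}_{t,x}}\lesssim\|u-v\|_{V^2}\le\eta .
\end{equation}

\begin{proposition}[Quadrature error]\label{prop:quad}
The sequence
\[
 \cR_n=\int_{[0,n\tau)}S(n\tau-t)P_{\le K}F(v(t))\,d\nu(t)
\]
satisfies $\|\cR\|_{V^2}\lesssim\eta$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:filter}]
Neither scheme increases the $L^2$ norm, so the error is at most $2\|\phi\|_{L^2}$. We may therefore assume that $\tau$ is small.

\smallskip\noindent\emph{An approximate solution.}
Write $v_n=v(n\tau)$, and define
\[
 y_0=P_{\le K}\phi,\qquad y_{n+1}=S(\tau)\big(y_n-i\tau P_{\le K}F(v_n)\big).
\]
By Duhamel's formula,
\[
 y_n-v_n=-i\cR_n+i\int_0^{n\tau}S(n\tau-t)P_{\le K}\big(F(u)-F(v)\big)(t)\,dt .
\]
Proposition~\ref{prop:quad}, \eqref{eq:Vp} and \eqref{eq:trunc} give $\|y-v\|_{V^2}\lesssim\eta$. Since $y$ and $v$ have frequency at most $2K$, we infer $\|y\|_{\cH}\lesssim1+K\eta\lesssim1$. Then \eqref{eq:pot2} yields $[\,|y|^{2\si}]+[\,|v|^{2\si}]\lesssim1$.

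We have $y_{n+1}=S(\tau)(\cN(\tau)y_n+\tau f_n)$, with
\[
 f_n=\big(G(v_n)-G(y_n)\big)-\big(G(v_n)+iF(v_n)\big)+i(\Id-P_{\le K})F(v_n).
\]
We claim that $\|f\|_*\lesssim\eta$. For the first term, use the pointwise bound by $C(|v|^{2\si}+|y|^{2\si})|y-v|$ and \eqref{eq:pot}. For the second term, use \eqref{eq:G2}, \eqref{eq:source} and \eqref{eq:K}.

For the third term, recall that $\check\varphi$ is real, even and of integral one. Thus $P_{\le K}F(v)-F(v)=\int\check\varphi(h)D_{h/K}F(v)\,dh$, and Taylor's formula gives
\[
 |(\Id-P_{\le K})F(v)|\lesssim|v|^{2\si}|v-P_{\le K}v|+\int|\check\varphi(h)|\,W_h\,|D_{h/K}v|\,dh,
\]
where $W_h=(|v|+|v(\cdot+h/K)|)^{2\si-\theta}|D_{h/K}v|^\theta$. By H\"older's inequality and \eqref{eq:pot2}, $[W_h]\lesssim\|D_{h/K}u\|_{\cH}^\theta$. Also $\|D_{h/K}v\|_{V^2}\lesssim|h|/K$. Hence \eqref{eq:pot} bounds the third term by $C\omega(K)/K$, and the claim is proved.

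\smallskip\noindent\emph{Use of stability.}
In the filtered case we require $2K\le\tau^{-1/2}$. Then $\Pi y_n=y_n$ for both schemes, so $y$ solves the equation of Proposition~\ref{prop:stab}, and $\|\Pi\phi-y_0\|_{L^2}\le\eta$. Let $Z_n$ be the numerical solution. We obtain $c_0>0$, depending only on $d,\si,R$, such that
\begin{equation}\label{eq:final}
 \eta\le c_0\tau^{s_c/2}\quad\Longrightarrow\quad\sup_n\|Z_n-u(n\tau)\|_{L^2}\lesssim\eta .
\end{equation}
Under the same condition $S(-n\tau)Z_n$ converges, because $y\in V^2$. Letting $n\to\infty$ in \eqref{eq:final} gives the estimate for $u_+^\tau-u_+$.

\smallskip\noindent\emph{Choice of $K$.}
In the subcritical case, take the largest $K\le1/\eps(\tau)$ for $Z$, and the largest $K\le\frac12\tau^{-1/2}$ for $Z_\tau$. Then $\eta\lesssim1/K\lesssim\tau^{1/2}$. Since $s_c<1$, \eqref{eq:final} applies for $\tau\le\tau_0(d,\si,R)$, and gives the stated rates.

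In the critical case $s_c=1$. Fix $0<\lambda\le\min(1/2,c_0/3)$, and take the largest $K\le\lambda\tau^{-1/2}$. Then
\[
 \eta\le\tau^{1/2}\big(\lambda+2\omega(K)/\lambda\big).
\]
By Lemma~\ref{lem:u}, $\omega(K)\le\lambda^2$ if $\tau$ is small in terms of $\phi$ and $\lambda$. The same inequality holds for all $K$ if $\|\phi\|_{H^1}$ is small in terms of $\lambda$. In both situations \eqref{eq:final} bounds the error by $C\lambda\tau^{1/2}$. Since $\lambda$ is arbitrarily small, the error is $o(\tau^{1/2})$ for each $\phi$.
\end{proof}

\begin{remark}
In the subcritical case, \eqref{eq:main} also holds for the Strang splitting
\[
 \big(\cN(\tfrac\tau2)S(\tau)\cN(\tfrac\tau2)\big)^n\phi=\cN(\tfrac\tau2)\big(S(\tau)\cN(\tau)\big)^n\cN(-\tfrac\tau2)\phi .
\]
Indeed, \eqref{eq:G3} gives $\|\cN(\pm\frac\tau2)z-z\|_{L^2}\lesssim\|z-u(t)\|_{L^2}+\tau^\alpha$ for all $z\in L^2$ and all $t$, and Proposition~\ref{prop:stab} allows an initial error of size $\tau^\alpha$.
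\end{remark}

\section{Stability}\label{sec:stab}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Replace $Z_n$, $y_n$ and $f_n$ by $\tau^{\frac1{2\si}}Z_n(\tau^{1/2}x)$, $\tau^{\frac1{2\si}}y_n(\tau^{1/2}x)$ and $\tau^{1+\frac1{2\si}}f_n(\tau^{1/2}x)$. This turns the time step into $1$, preserves $[\,|y|^{2\si}]$, and multiplies the $L^2$ norms and $\delta$ by $\tau^{-s_c/2}$. So we assume $\tau=1$ and $\delta\le\delta_0$. We write $\|\cdot\|_{q,I}$ for the norm of $L^q((I\cap\N)\times\R^d)$.

The function $W=|y|^{2\si}$ satisfies $\|W\|_q\le A$ for $\rho\le q\le\infty$. The error $e=Z-y$ solves
\[
 e_{n+1}=S(1)\Pi(e_n+h_n),\qquad h=G(y+e)-G(y)-f .
\]
By \eqref{eq:G1}, and since $2\si\ge p-2$,
\[
 |h|\lesssim W|e|+\Phi(e)+|f|,\qquad\Phi(z):=\min(|z|,|z|^{p-1}).
\]
We have $\Phi(a+b)\lesssim\Phi(a)+\Phi(b)$, and $\Phi(z)\le|z|^s$ for all $s\in[1,p-1]$. We use this with $s=p-1$ and $s=p/2$ for $a$, and with $s=2/p'$ and $s=1$ for $b$. For any decomposition $e=a+b$ on an interval $I$, H\"older's inequality then gives
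\begin{align}
 \|h\|_{p',I}&\le C\Big(\|W\|_{\rho,I}\|a\|_{p,I}+A\|b\|_{2,I}+\|a\|_{p,I}^{p-1}+\|b\|_{2,I}^{2/p'}+\delta\Big),\label{eq:h1}\\
 \|h\|_{2,I}&\le C\Big(A\|a\|_{p,I}+(A+1)\|b\|_{2,I}+\|a\|_{p,I}^{p/2}+\delta\Big).\label{eq:h2}
\end{align}
Here $C$ depends only on $d$ and $\si$. The coefficient of $\|b\|_{2,I}$ is not small. This does no harm, because $b$ will come from the linear evolution only.

Let $\vartheta=\vartheta(d,\si)>0$ be small. Split $\N$ into consecutive intervals, each of which is a singleton or satisfies $\|W\|_{\rho,I}\le\vartheta$. Their number can be bounded in terms of $A$ and $\vartheta$. Let $I=[n_0,n_1)$ be one of them, with $n_1\le\infty$, and put $\delta'=\|e_{n_0}\|_{L^2}+\delta$. We claim that if $\delta'$ is small in terms of $A$, then
\begin{equation}\label{eq:claim}
 \|h\|_{p',I}+\|h\|_{2,I}\le C_A\delta' .
\end{equation}
For a singleton, it suffices to take $a=0$ and $b=e$ in \eqref{eq:h1}--\eqref{eq:h2}.

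Otherwise, we use a decomposition $e=a+b$ such that
\[
 \|b\|_{2,I}\le C\delta',\qquad X_n:=\|a\|_{p,[n_0,n]}\le C\delta'+C\|h\|_{p',[n_0,n)}\quad(n\in I).
\]
If $\Pi=\Id$, we obtain it from the discrete Duhamel formula. We split $S(n-n_0)e_{n_0}$ by \eqref{eq:hom}, and we include the retarded sum in $a$, using \eqref{eq:ret}. If $\Pi=\Pi_1$, we take $b=0$ and use Lemma~\ref{lem:filtered}. Then $X_{n_0}\le C\delta'$. Since $2/p'>1$ and $\delta'\le1$, \eqref{eq:h1} yields
\[
 X_{n+1}\le C_A\delta'+C\vartheta X_n+CX_n^{p-1}.
\]
Choose $\vartheta$ with $C\vartheta\le1/4$. As $p>2$, induction gives $X_n\le2C_A\delta'$ on $I$ when $\delta'$ is small. Now \eqref{eq:claim} follows from \eqref{eq:h1}--\eqref{eq:h2}.

By \eqref{eq:claim} and either \eqref{eq:dual} or Lemma~\ref{lem:filtered}, $\|e_n\|_{L^2}\le C_A\delta'$ for $n_0\le n\le n_1$. If $\delta_0$ is small enough, we can iterate over the finitely many intervals, and we get $\sup_n\|e_n\|_{L^2}\le C_A\delta$. We also get $\|h\|_{p'}+\|h\|_2<\infty$. Hence $S(-n)e_n$ is a Cauchy sequence, by \eqref{eq:dual} if $\Pi=\Id$, and because $e\in V^2$ if $\Pi=\Pi_1$.
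\end{proof}

\section{More estimates}\label{sec:more}

In this section we prove Proposition~\ref{prop:quad}. We say that $w$ is \emph{normalized at frequency $N$} if $\hat w$ is supported in the support of the symbol of $P_N$, and either $w$ is a $2$-atom or $\|w\|_{V^{p'}}\le1$. In both cases $\|w\|_{V^2}\lesssim1$.

\subsection{Bilinear smoothing}

\begin{lemma}\label{lem:bilinear}
There exists $C_0=C_0(d)$ such that the following holds. Let $M\le N/C_0$, let $y$ have frequency at most $2M$, and let $w$ be normalized at frequency $N$. If $\si\ge1$, then
\begin{equation}\label{eq:bil1}
 \iint|y|^{2\si}|w|^2\,dx\,dt\lesssim M^{d\si-2}\,\frac MN\,\|y\|_{V^{p'}}^{2\si}.
\end{equation}
If $\si<1$, then
\begin{equation}\label{eq:bil2}
 \iint|y|^{2\si}|w|^2\,dx\,d\mu\lesssim(1+\tau MN)\,M^{d\si-2}\Big(\frac MN\Big)^\si\|y\|_{V^{p'}}^{2\si},
\end{equation}
and the factor $1+\tau MN$ can be omitted if $d\mu$ is replaced by $dt$.
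\end{lemma}
\begin{proof}
By scaling we may take $M=1$, the step $\tau>0$ being now arbitrary. By transfer we may take $w=S(t)\psi$ with $\|\psi\|_{L^2}=1$. We also normalize $\|y\|_{V^{p'}}=1$.

Bourgain's bilinear estimate \cite{Bo} states that $\|S(t)\psi_1\,S(t)\psi\|_{L^2_{t,x}}\lesssim N^{-1/2}\|\psi_1\|_{L^2}$ if $\psi_1$ has frequency at most $2$. It holds in every dimension, by the Plancherel and Cauchy-Schwarz inequalities, because $|\nabla_\xi(|\xi|^2+|\xi'-\xi|^2)|\gtrsim N$ when $|\xi|\le2$ and $|\xi'-\xi|\ge N/2$. By transfer, $\|yw\|_{L^2_{t,x}}^2\lesssim N^{-1}$. Since $\|y\|_{L^\infty_{t,x}}\lesssim1$, this proves \eqref{eq:bil1}.

Now let $\si<1$, so that $d\ge3$.

\smallskip\noindent\emph{Reduction to unit cubes.}
Set $W=(|y|^2*\la\cdot\ra^{-d-1})^\si$, the convolution being in space. Since $y=P_{\le2}y$, the Cauchy-Schwarz inequality gives $|y|^{2\si}\lesssim W$. Moreover
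\begin{equation}\label{eq:moderate}
 W(t,x+h)\lesssim\la h\ra^{d+1}W(t,x).
\end{equation}
Let $\zeta\ge0$ be a Schwartz function of frequency at most $1$ with $\zeta(0)>0$. By \eqref{eq:moderate}, $W*\zeta$ is comparable to $W$. Write $w=\sum_jw_j$, where $w_j=S(t)\psi_j$ and $\hat\psi_j$ is the restriction of $\hat\psi$ to the unit cube centered at $j\in\Z^d$. The integral $\int(W*\zeta)w_j\overline{w_k}\,dx$ vanishes unless $|j-k|\lesssim1$. Hence, for every $t$,
\[
 \int|y|^{2\si}|w|^2\,dx\lesssim\sum_j\int W|w_j|^2\,dx .
\]

\smallskip\noindent\emph{Reduction to continuous time.}
To estimate the discrete part of $\mu$, we may replace $y$ by the sequence $(y(n\tau))$. Then $y$ is a free solution on each interval $[n\tau,(n+1)\tau)$. For $0\le t-n\tau<\min(\tau,1/N)$, we have $y(n\tau)=k_1*y(t)$ and $w_j(n\tau)=k_2*w_j(t)$, with $|k_1|+|k_2|\lesssim\la x\ra^{-2d-2}$. Indeed, the multiplier $e^{i(t-n\tau)|\xi|^2/2}$ has bounded derivatives for $|\xi|\lesssim N$, and it is needed only on a set of diameter $\O(1)$. It follows that $W(n\tau)\lesssim W(t)$ and, using \eqref{eq:moderate}, that
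\[
 \int(W|w_j|^2)(n\tau)\,dx\lesssim\int(W|w_j|^2)(t)\,dx .
\]
Averaging over these values of $t$ costs a factor $1+\tau N$. It remains to prove
\begin{equation}\label{eq:cube}
 \iint W|w_j|^2\,dx\,dt\lesssim N^{-\si}\|\psi_j\|_{L^2}^2 .
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{eq:cube}.}
We treat one space variable as the evolution variable, as in \cite{KPV,IK}. Write $x=(x_1,x')$. Rotations and Galilean transformations preserve both sides of \eqref{eq:cube} and the $V^{p'}$ norm. So we may assume that $\hat\psi_j$ is supported in the ball of center $2\sqrt d\,e_1$ and radius $\sqrt d$, and that $\hat y$ is supported in $\{\xi_1\le-N/4\}$.

If $\hat f$ is supported in $\{\xi_1\ge\lambda\}$ or in $\{\xi_1\le-\lambda\}$, the change of variable $\xi_1\mapsto|\xi|^2/2$ and Plancherel's theorem give the local smoothing estimate
\begin{equation}\label{eq:smoothing}
 \sup_{x_1}\|S(t)f\|_{L^2_{t,x'}}\lesssim\lambda^{-1/2}\|f\|_{L^2}.
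\end{equation}
By transfer, $\sup_{x_1}\|y\|_{L^2_{t,x'}}^2\lesssim N^{-1}$. Therefore $\sup_{x_1}\|W\|_{L^{1/\si}_{t,x'}}\lesssim N^{-\si}$.

Let $\zeta_1\in C_c^\infty(\{\xi_1>0\})$ be equal to $1$ on the above ball. Define
\[
 U(x_1):L^2(\R^d)\to L^2(\R_t\times\R^{d-1}_{x'}),\qquad U(x_1)f=\big(S(t)\zeta_1(-i\nabla)f\big)(x_1,x').
\]
These operators are uniformly bounded, by \eqref{eq:smoothing}. The operator $U(s)U(s')^*$ is the convolution in $(t,x')$ with a constant multiple of
\[
 \int e^{i((s-s')\xi_1+x'\cdot\xi'-t|\xi|^2/2)}|\zeta_1(\xi)|^2\,d\xi .
\]
This kernel is $\O(\la t\ra^{-d/2})$ by the dispersive estimate. When $|s-s'|\gg|t|$, it decays rapidly in $s-s'$, by integration by parts in $\xi_1$. So it is $\O(\la s-s'\ra^{-d/2})$ in all cases.

Under these two bounds, and for $d\ge3$, the theorem of Keel and Tao \cite[Theorem~1.2]{KeelTao} states that $\|U(x_1)f\|_{L^2_{x_1}L^r_{t,x'}}\lesssim\|f\|_{L^2}$ for all $r\ge\frac{2d}{d-2}$. Since $\si\ge2/d$, we may take $r=\frac2{1-\si}$. H\"older's inequality now gives \eqref{eq:cube}.
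\end{proof}

We use the notations of Section~\ref{sec:CV}. If $\si<1$, $\kappa<2$ and $2K>\tau^{-1/2}$, let $N_0$ be the smallest dyadic integer not less than $\tau^{-1/2}$. In all other cases, let $N_0=2K$.

\begin{lemma}\label{lem:weighted}
Let $y=v$, or $y=P_{\le K'}v$ for some dyadic $K'$, and let $w$ be normalized at frequency $N$. If $N\lesssim N_0$, then
\begin{equation}\label{eq:w1}
 \tau N\iint|y|^{2\si}|w|^2\,dx\,dt\lesssim Q .
\end{equation}
If $\si<1$, $\kappa<2$ and $N\gtrsim\tau^{-1/2}$, then
\begin{equation}\label{eq:w2}
 \iint|y|^{2\si}|w|^2\,dx\,d\mu\lesssim NQ .
\end{equation}
\end{lemma}
\begin{proof}
Let $E$ and $E^\mu$ be the two integrals, and let $E_M$ and $E^\mu_M$ be the same integrals with $P_My$ in place of $y$. H\"older's inequality gives $E\lesssim\|y\|_{L^m_{t,x}}^{2\si}\|w\|_{L^p_{t,x}}^2\lesssim1$, which settles the critical case. Assume now $\kappa<2$.

With $b=\min(1,\frac1{2\si})$, we have $E^b\le\sum_{M\le2K}E_M^b$, and likewise for $E^\mu$. We also have $\|P_My\|_{V^{p'}}\le\mathsf u_M/M$. Lemma~\ref{lem:bilinear} for $M\le N/C_0$, and H\"older's inequality with Lemma~\ref{lem:sampled} for $M>N/C_0$, give
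\begin{equation}\label{eq:EM}
 E_M\lesssim M^{\kappa-2}\min(1,M/N)^{\min(1,\si)}\,\mathsf u_M^{2\si}.
\end{equation}

Suppose $\si\ge1$. Summing geometric series, we find $E\lesssim N^{-1}$ if $\kappa<1$, and $E\lesssim N^{\kappa-2}$ if $\kappa>1$. In both cases $\tau NE\lesssim\tau K^{1-\gamma}\le Q$. If $\kappa=1$, then $(d,\si)=(3,1)$, and
\[
 NE\lesssim1+\Big(\sum_{M\le N}\mathsf u_M\Big)^2\lesssim\log(2N).
\]
Since $N\lesssim K\le1/\tau$, we get \eqref{eq:w1} again.

Suppose $\si<1$, and set $\beta=2\alpha-1$. Then $0<\beta\le\si$, and $\beta<2-\kappa$. The last inequality is clear if $\kappa\le1$, and follows from $\beta\le(2-\kappa)/\kappa$ if $\kappa>1$. By \eqref{eq:EM}, $E_M\lesssim N^{-\beta}M^{\kappa-2+\beta}$, hence $E\lesssim N^{-\beta}$. For $N\lesssim N_0\lesssim\tau^{-1/2}$ we get $\tau NE\lesssim\tau^{(1+\beta)/2}=Q$.

Finally let $N\gtrsim\tau^{-1/2}$. For $M\le N/C_0$, \eqref{eq:bil2} gives
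\[
 E_M^\mu\lesssim N^{-\beta}M^{\kappa-2+\beta}+\tau NM^{\kappa-1}.
\]
For $M>N/C_0$, H\"older's inequality and \eqref{eq:samp1} give
\[
 E_M^\mu\lesssim M^{\kappa-2}(\tau M^2)^{\frac1\rho}(\tau N^2)^{\frac2p}=\tau NM^{\kappa-1}(N/M)^{\frac4p-1}\lesssim\tau NM^{\kappa-1},
\]
because $p\le4$. Now $\kappa-1\le1-\gamma$ and $1-\gamma>0$. Summing over $M\le2K$, we obtain $E^\mu\lesssim N^{-\beta}+\tau NK^{1-\gamma}\lesssim NQ$.
\end{proof}

\subsection{Regularity of the coefficients}
For $N\ge16$, let $\tilde P_N=P_{\le4N}-P_{\le N/8}$. Its symbol equals $1$ for $N/4\le|\xi|\le4N$.

\begin{lemma}\label{lem:holder}
Let $\|y\|_{\cH}\lesssim1$, and let $a=F_z(y)$ or $a=F_{\bar z}(y)$. Then $\|\tilde P_Na\|_{L^\rho_{t,x}}\lesssim N^{-\gamma}$. If $y$ has frequency at most $2N$, then
\[
 \|\tilde P_Na\|_{L^\rho_\mu L^\rho}\lesssim(1+\tau N^2)^{1/\rho}N^{-\gamma}.
\]
If $d\le2$, then $\sum_NN^2\|\tilde P_Na\|_{L^\rho_{t,x}}^2\lesssim1$.
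\end{lemma}
\begin{proof}
By \eqref{eq:gamma}, $|D_ha|\lesssim(|y|+|y(\cdot+h)|)^{2\si-\gamma}|D_hy|^\gamma$. Define $q$ by $\frac{2\si-\gamma}q+\frac\gamma p=\frac1\rho$, that is,
\[
 (2\si-\gamma)\frac{d+2}q=2-\frac{\gamma d}2 .
\]
The inequality $d\si\ge2$ gives $\frac{d+2}q\le\frac d2$, and $\gamma\le2-\kappa$ gives $\frac{d+2}q\ge\frac d2-1$. Moreover $1/q>0$, by the last inequality if $d\ge3$, and because $\gamma\le1$ if $d\le2$. Thus $p\le q<\infty$, and Lemma~\ref{lem:sampled} yields
\[
 \|D_ha\|_{L^\rho_{t,x}}\lesssim\|y\|_{L^q_{t,x}}^{2\si-\gamma}\,|h|^\gamma\,\|\nabla y\|_{L^p_{t,x}}^\gamma\lesssim|h|^\gamma .
\]
For the measure $\mu$, the two norms on the right lose the factors $(1+\tau N^2)^{1/q}$ and $(1+\tau N^2)^{1/p}$, so the total loss is $(1+\tau N^2)^{1/\rho}$. The kernel of $\tilde P_N$ has mean zero, and the first two claims follow. If $d\le2$, then $\gamma=1$, so $\|\nabla a\|_{L^\rho_{t,x}}\lesssim1$. Since $\rho\le2$, \eqref{eq:LP} gives the last claim.
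\end{proof}

\subsection{Estimating the quadrature error}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
By duality, it suffices to prove
\[
 \Big|\int\la F(v),g\ra\,d\nu\Big|\lesssim\eta
\]
for every $2$-atom $g=\sum_j\Id_{[n_{j-1}\tau,n_j\tau)}S(t)\psi_j$ of frequency at most $2K$, where the $n_j$ are integers. Let $\mathsf g_N=(\sum_j\|P_N\psi_j\|_{L^2}^2)^{1/2}$. Then $\sum_N\mathsf g_N^2\lesssim1$. The functions $P_Ng/\mathsf g_N$ and $NP_Nv/\mathsf u_N$ are normalized at frequency $N$. We write $g=g^\flat+\sum_{N>N_0}P_Ng$, with $g^\flat=P_{\le N_0}g$.

\smallskip\noindent\emph{Low frequencies.}
The function $H(t)=\la F(v),g^\flat\ra$ is $C^1$ on each interval $[n\tau,(n+1)\tau)$. Therefore $|\int H\,d\nu|\le\tau\int|H'|\,dt$, the derivative being taken on each interval. The equations for $v$ and $g^\flat$ give
\[
 H'=-\la F'(v)(iP_{\le K}F(u)),g^\flat\ra+\la F'(v)(\tfrac i2\Delta v),g^\flat\ra-\la F'(v)\nabla v,\tfrac i2\nabla g^\flat\ra .
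\]
In the first term, write $F(u)=F(v)+(F(u)-F(v))$. By Lemma~\ref{lem:potential}, \eqref{eq:K} and \eqref{eq:trunc}, its contribution is controlled by
\[
 \tau\big\||v|^{4\si+1}\big\|_{L^{p'}_{t,x}}+\tau\|v\|_{L^\infty_{t,x}}^{2\si}\|F(u)-F(v)\|_{L^{p'}_{t,x}}\lesssim\eta .
\]

Up to complex conjugations, the other two terms are combinations of integrals $\int af_1f_2\,dx$. Here $a$ is $F_z(v)$ or $F_{\bar z}(v)$, and $(f_1,f_2)$ is $(\p_k^2v,g^\flat)$ or $(\p_kv,\p_kg^\flat)$. We expand $f_1=\sum P_{N_1}f_1$ and $f_2=\sum P_{N_2}f_2$.

If $\frac18\le N_1/N_2\le8$, then $N_1,N_2\lesssim N_0$. We use $|a|\lesssim|v|^{2\si}$, the Cauchy-Schwarz inequality and \eqref{eq:w1}. These terms contribute at most
\[
 CQ\sum_{N_1/8\le N_2\le8N_1}\mathsf u_{N_1}\mathsf g_{N_2}\lesssim Q .
\]

The remaining terms form the products $P_Nf_1\,P_{\le N/16}f_2$ and $P_{\le N/16}f_1\,P_Nf_2$, with $16\le N\le2K$. Their Fourier supports lie in $\{N/4\le|\xi|\le4N\}$, so we may replace $a$ by $\tilde P_Na$. By the H\"older and Strichartz inequalities, they contribute at most
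\[
 C\tau\sum_{16\le N\le2K}N\|\tilde P_Na\|_{L^\rho_{t,x}}(\mathsf u_N+\mathsf g_N).
\]
By Lemma~\ref{lem:holder}, this is $\O(\tau K^{1-\gamma})$ if $\gamma<1$. It is $\O(\tau)$ if $d\le2$, by the Cauchy-Schwarz inequality. It is $\O(\tau\log(2K))$ if $(d,\si)=(3,1)$. In every case it is $\O(Q)$.

\smallskip\noindent\emph{High frequencies.}
These are present only if $\si<1$, $\kappa<2$ and $N_0\ge\tau^{-1/2}$; in particular $\gamma<1$. We use no cancellation here, only $|\nu|=\mu$. Let $N_0<N\le2K$, and set $v^N=P_{\le N/32}v$. We have
\[
 |F(v)-F(v^N)|\lesssim\big(|v|^{2\si}+|v^N|^{2\si}\big)\sum_{N_1>N/32}|P_{N_1}v| .
\]
The Cauchy-Schwarz inequality, \eqref{eq:w2} and Schur's test give
\[
 \sum_{N>N_0}\int|\la F(v)-F(v^N),P_Ng\ra|\,d\mu\lesssim Q\sum_N\sum_{N_1>N/32}\Big(\frac N{N_1}\Big)^{1/2}\mathsf u_{N_1}\mathsf g_N\lesssim Q .
\]
Finally,
\[
 \la F(v^N),P_Ng\ra=\la F'(v^N)\nabla v^N,\nabla(-\Delta)^{-1}P_Ng\ra .
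\]
Since $v^N$ has frequency at most $N/16$, we may again insert $\tilde P_N$ in front of the coefficients $F_z(v^N)$ and $F_{\bar z}(v^N)$. Lemma~\ref{lem:holder} and \eqref{eq:samp1} yield
\[
 \int|\la F(v^N),P_Ng\ra|\,d\mu\lesssim N^{-1-\gamma}(1+\tau N^2)^{\frac1\rho+\frac2p}\lesssim\tau N^{1-\gamma}.
\]
The sum over $N\le2K$ is $\O(\tau K^{1-\gamma})=\O(Q)$.
\end{proof}

\section{Optimality}\label{sec:lower}

We prove Theorem~\ref{theo:lower} by means of two constructions, which together cover all cases.

\subsection{Concentrated data}
Suppose that $\alpha=1/\kappa$ and $(d,\si)\ne(3,1)$. Let $\psi(x)=e^{-|x|^2}$, let $a>0$ be small, and take
\[
 \phi=a\lambda^{\frac d2-1}\psi(\lambda x),\qquad\text{where }\tau a^{2\si}\lambda^\kappa=1 .
\]
Then $\|\phi\|_{H^1}\lesssim a$ and $\tau|\phi|^{2\si}=\psi(\lambda x)^{2\si}$. Hence
\[
 \|Z(\tau)-S(\tau)\phi\|_{L^2}=\|\cN(\tau)\phi-\phi\|_{L^2}=\frac a\lambda\,\big\|(e^{-i\psi^{2\si}}-1)\psi\big\|_{L^2}.
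\]
On the other hand, \eqref{eq:apriori} and Lemmas~\ref{lem:u} and~\ref{lem:sampled} give
\[
 \|u(\tau)-S(\tau)\phi\|_{L^2}\lesssim\|u\|_{L^m_{t,x}}^{2\si}\|u\|_{L^p_{t,x}}\lesssim\frac{a^{2\si+1}}\lambda .
\]
For $a$ small and fixed, the error after one step is thus at least a constant times $\lambda^{-1}=a^{2\si/\kappa}\tau^{1/\kappa}$.

\subsection{Resonant data}
Suppose that $\alpha=\min(1,\frac{1+\si}2)$. Then $\kappa\le1/\alpha<2$. If $\si\ge1/2$, then $H^1\subset L^{4\si}$, because $\kappa\le d/2$ (for $d=3$, the inequality $\kappa\alpha\le1$ forces $\si\le1$).

We use the frequency $\lambda=\sqrt{2\pi/\tau}$, for which $e^{it\lambda^2}=1$ at all grid points. Such aliasing resonances are classical for splitting methods; see \cite{WH,Bal}.

\smallskip\noindent\emph{Step 1: reduction to the quadrature error.}
Let $q=2/(1-2\si)$ if $\si<1/2$, and $q=\infty$ otherwise. Let $g$ be a free solution with Schwartz datum, $\Gamma=\sup_t\|g(t)\|_{L^q}$, and $T\in\tau\N$. We claim that, for $\|\phi\|_{H^1}\lesssim1$,
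\begin{equation}\label{eq:reduction}
 \la Z(T)-u(T),g(T)\ra=-i\int_{[0,T)}\la F(u),g\ra\,d\nu+\O\big(T\Gamma\eps(\tau)\big).
\end{equation}
By the two Duhamel formulas, the remainder is $\tau\sum_{n\tau<T}\la G(Z)+iF(u),g\ra(n\tau)$. Let $e=Z-u$, so that $\|e\|_{L^2}\lesssim\eps(\tau)$ by Theorem~\ref{theo:main}. By \eqref{eq:G1} and \eqref{eq:G2},
\[
 |G(Z)+iF(u)|\lesssim|u|^{2\si}\big(|e|+\min(1,\tau|u|^{2\si})|u|\big)+\min(\tau^{-1},|e|^{2\si})|e| .
\]
The first term is handled by \eqref{eq:G3} and the bound $\||u|^{2\si}g\|_{L^2}\lesssim\Gamma$. The integral of the last term against $|g|$ is at most $\|e\|_{L^2}^{1+2\si}\Gamma$ if $\si\le1/2$, and at most $\tau^{\frac1{2\si}-1}\|e\|_{L^2}^2\Gamma$ if $\si>1/2$. Since $\alpha+\frac1{2\si}>1$, both are $\O(\eps(\tau)\Gamma)$. This proves \eqref{eq:reduction}.

\smallskip\noindent\emph{Step 2: the data.}
Let $\vartheta>0$ be small. From now on, implicit constants do not depend on $\vartheta$, $c$ denotes a positive exponent, and $o(1)$ refers to $\tau\to0$ with $\vartheta$ fixed. We choose the parameters as follows.
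\begin{itemize}
\item $L=\lambda$ if $\si<1$, and $L=1/\vartheta$ if $\si\ge1$.
\item $J=\lfloor\frac1{10}\log_2\lambda\rfloor$ if $(d,\si)=(3,1)$, and $J=1$ otherwise; $M=2^{J-1}$.
\item $T$ is the largest multiple of $\tau$ not exceeding $\vartheta L/\lambda$.
\end{itemize}
Define
\[
 A=(JL)^{-1/2}e^{-x_1^2/L^2}\sum_{j=0}^{J-1}e^{-4^j|x'|^2},\qquad B=ML^{-1/2}e^{-x_1^2/L^2-M^2|x'|^2},
\]
\[
 \phi=A+\lambda^{-1}e^{i\lambda x_1}B,\qquad\tilde g=S(t)\big(e^{-i\lambda x_1}B\big),\qquad g=\lambda^{-1}\p_1\tilde g .
\]
In $\R^2$, the scalar product of $\nabla e^{-4^j|x'|^2}$ and $\nabla e^{-4^k|x'|^2}$ is $\O(4^{-|j-k|})$. Hence $\|\phi\|_{H^1}+\|g\|_{L^2}\lesssim1$ in all cases. The three quantities
\[
 \Lambda:=\int A^{2\si}B^2\,dx,\qquad\|A\|_{L^\infty}^{2\si},\qquad(J/L)^\si
\]
are comparable. Thus $T\Lambda/\lambda$ is comparable to $\eps(\tau)$, with constants depending on $\vartheta$.

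For $t\le T$ and $2\le b\le\infty$, the Hausdorff-Young inequality gives $\|S(t)\phi\|_{L^\infty}^{2\si}\lesssim\Lambda$ and
\begin{equation}\label{eq:HY}
\begin{aligned}
 \|g\|_{L^b}+\|\tilde g\|_{L^b}&\lesssim ML^{\frac1b-\frac12},\\
 \|S(t)\phi-A\|_{L^b}&\lesssim(TM^2+\lambda^{-1})ML^{\frac1b-\frac12}.
\end{aligned}
\end{equation}
In particular $T\Gamma=o(1)$.

Let $r=u-S(t)\phi$, and let $X$ be its norm in $L^\infty([0,T];H^1)\cap L^m([0,T]\times\R^d)$. Since $s_c<1$, Lemma~\ref{lem:sampled} bounds $u$ in $L^b_tL^m$ for some $b>m$. The Strichartz estimates then give $X\lesssim\|u\|_{L^m([0,T]\times\R^d)}^{2\si}\lesssim T^c$. We may also use $|u|^{2\si}\lesssim\Lambda+|r|^{2\si}$, and split $F(u)$ and $\nabla F(u)$ in $L^1_tL^2+L^{p'}_{t,x}$ accordingly. This gives $X\lesssim T\Lambda+X^{2\si}$. As $X$ is small, we conclude that
\begin{equation}\label{eq:X}
 X\lesssim\vartheta^c+o(1),\qquad\text{and }X\lesssim T\Lambda\text{ if }\si>1/2 .
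\end{equation}

\smallskip\noindent\emph{Step 3: freezing the profiles.}
Let $E_\pm=e^{\pm i\lambda x_1-it\lambda^2/2}B$. For $t\le T$,
\[
 \|S(t)(e^{\pm i\lambda x_1}B)-E_\pm\|_{L^2}\lesssim T\lambda\|\p_1B\|_{L^2}+T\|\Delta B\|_{L^2}\lesssim\vartheta+o(1).
\]
Since $\|\p_1A\|_{L^2}+\|\p_1B\|_{L^2}\lesssim1/L$, we infer
\begin{equation}\label{eq:freeze1}
 \|\p_1u-iE_+\|_{L^2}+\|\tilde g-E_-\|_{L^2}\lesssim\vartheta^c+o(1).
\end{equation}
Next we check that
\begin{equation}\label{eq:freeze2}
 \big\|\,|F'(u)-F'(A)|\,\tilde g\big\|_{L^2}\lesssim(\vartheta^c+o(1))\Lambda .
\end{equation}
Put $z=u-A=r+(S(t)\phi-A)$, so that $\|z\|_{L^2}\lesssim\vartheta^c+o(1)$. If $\si\le1/2$, the left hand side of \eqref{eq:freeze2} is controlled by $\|z\|_{L^2}^{2\si}\|\tilde g\|_{L^q}$, and $\|\tilde g\|_{L^q}\lesssim L^{-\si}\lesssim\Lambda$. If $\si>1/2$, it is controlled by
\[
 \big(\|A\|_{L^\infty}^{2\si-1}\|z\|_{L^2}+\|z\|_{L^{4\si}}^{2\si}\big)ML^{-1/2}.
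\]
For $\si\ge1$, \eqref{eq:HY} and \eqref{eq:X} give $\|z\|_{L^2\cap L^{4\si}}\lesssim M^3/\lambda$. As $M\le\lambda^{1/10}$, the above expression is $o(1)$, while $\Lambda\gtrsim\vartheta^\si$. For $1/2<\si<1$, they give
\[
 \|z\|_{L^{4\si}}\lesssim L^{-\si}+(\vartheta+o(1))L^{\frac1{4\si}-\frac12}.
\]
The above expression is then controlled by $(\vartheta^c+o(1))L^{-\si}+L^{-2\si^2-1/2}$, and $2\si^2+\frac12>\si$. This proves \eqref{eq:freeze2}.

\smallskip\noindent\emph{Step 4: conclusion.}
We have $F_z(A)=(\si+1)A^{2\si}$ and $F_{\bar z}(A)=\si A^{2\si}$. By \eqref{eq:freeze1} and \eqref{eq:freeze2}, uniformly for $t\le T$,
\begin{align*}
 \lambda\la F(u),g\ra&=-\la F'(u)\p_1u,\tilde g\ra\\
 &=-\la F'(A)(iE_+),E_-\ra+\O\big((\vartheta^c+o(1))\Lambda\big)\\
 &=-i(\si+1)\int A^{2\si}B^2e^{2i\lambda x_1}\,dx+i\si\Lambda e^{it\lambda^2}+\O\big((\vartheta^c+o(1))\Lambda\big).
\end{align*}
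The first term does not depend on $t$, and $\nu([0,T))=0$. Since $\tau\lambda^2=2\pi$, we have $\int_{[0,T)}e^{it\lambda^2}d\nu=T$. Also $|\nu|([0,T))=2T$. Therefore \eqref{eq:reduction} gives
\[
 |\la Z(T)-u(T),g(T)\ra|\ge\big(\si-C\vartheta^c-o(1)\big)\frac{T\Lambda}\lambda-o(\eps(\tau)).
\]
We fix $\vartheta$ small enough. Since $T\le1$ and $\|g\|_{L^2}\lesssim1$, Theorem~\ref{theo:lower} follows.\qed

\section{Conclusion and outlooks}\label{sec:conclusion}

For finite energy data, and for every power in \eqref{eq:sigma}, the worst error of the Lie-Trotter scheme over all times has the same order as its worst error over $[0,1]$, namely $\eps(\tau)$. This holds on large balls of $H^1$ in the subcritical case, and on small balls in the critical case. The two constructions of Section~\ref{sec:lower} account for the three exponents in \eqref{eq:alpha}: concentration gives $1/\kappa$, and aliasing gives $1$ and $(1+\si)/2$.

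Several questions are not settled here. For large critical data, we do not know whether the constant in \eqref{eq:main} can be bounded in terms of $\|\phi\|_{H^1}$ alone. We have not considered powers $\si<2/d$, for which Theorem~\ref{theo:global} is not available; the question raised in \cite{CS} for weighted data in that range is not addressed. Finally, our results concern the discretization in time only. The gain over the order $1/2$ relies on local smoothing, and the argument does not carry over to the torus.

\end{document}
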